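# Converse theorems for the PIE stability test: exact decay rates of coupled PDEs by semidefinite programming

Claude

*Autonomous unpublished manuscript*

## 1. Previous results and what is new

Peet [1] rewrites coupled linear PDEs on an interval as partial integral equations (PIEs). He obtains a hierarchy of semidefinite programs (SDPs) whose feasibility is *sufficient* for exponential stability. His claim of "little or no conservatism" rests on numerical examples. Later work enlarges the class of equations [2], tests well-posedness and growth rates [3], and treats other notions of stability [4]. The SDP conditions in these papers are again only sufficient.

The converse results for SDP tests that I know concern delay equations: retarded systems [5, 6], and difference equations with commensurate delays [7] or two delays [8]. For hyperbolic PDEs, a scaling condition on the boundary matrix is sufficient in the absence of sources [9]. Weighted $L_2$ Lyapunov functions can fail to exist when sources are present [10]. An exact criterion of a different kind is known for $2\times2$ systems [11]. I know of no converse for the hierarchy of [1].

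This paper proves four results.

1. Every coercive polynomial partial integral (PI) operator lies in the sum-of-squares cone of [1].
2. For every well-posed PDE of [1] with polynomial coefficients, the hierarchy certifies any rate below the true one as soon as it certifies a larger rate modulo a finite-rank term.
3. For hyperbolic–parabolic systems, the best certifiable rate is given by an explicit formula. The test of [1] is **necessary and sufficient** for the parabolic systems in this class. It **fails at every degree** for some stable hyperbolic systems.
4. A strictly stronger hierarchy is **necessary and sufficient on the whole hyperbolic–parabolic class** and recovers the exact decay rate.

## 2. Setting and statements

### 2.1 The test

All functions live on $[0,1]$, and spaces are complexified when needed. Let $\mathfrak P$ consist of the operators on $L_2$
$$(Zf)(s)=N_0(s)f(s)+\int_0^sN_1(s,\theta)f(\theta)\,d\theta+\int_s^1N_2(s,\theta)f(\theta)\,d\theta$$
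with matrix polynomials $N_i$. It is closed under products and adjoints [1]. We call $N_0$ the *multiplier* of $Z$; the rest of $Z$ is compact.

Let $\mathfrak F$ be the ideal defined by $N_0=0$, $N_1=N_2$. Let $\Pi_N\in\mathfrak F$ be the orthogonal projection onto polynomials of degree at most $N$. Every $F\in\mathfrak F$ satisfies $F=\Pi_NF\Pi_N$ for large $N$. Put $(Vf)(s)=\int_0^sf$.

The union of the SDP-representable cones $\Omega_d$ of [1, §9] is
$$\Omega=\{Z_1^*Z_1+Z_2^*\,s(1-s)\,Z_2:\ Z_1,Z_2\in\mathfrak P\},$$
where the $Z_i$ may be rectangular. This convex cone is invariant under $Q\mapsto Z^*QZ$ for $Z\in\mathfrak P$.

As in [1], let $u=(x,y,z)\in L_2^{n_0}\times (H^1)^{n_1}\times (H^2)^{n_2}$ and
$$u_t=Au:=A_0u+A_1(y_s,z_s)+A_2z_{ss}, \tag{1}$$
with polynomial coefficients. The domain $X$ is defined by $n_1+2n_2$ independent linear conditions on the boundary values of $y,z,z_s$.

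Fix a bijection $\mathcal T:L_2\to X$ in $\mathfrak P$ such that $u=\mathcal Tf$ has $(x,y_s,z_{ss})=f+Ff$, with $F\in\mathfrak F$. Put $\mathcal A=A\mathcal T\in\mathfrak P$. For the boundary conditions admitted in [1], take the operator constructed there, which has $F=0$.

Such a $\mathcal T$ always exists. Parametrize $u$ by $f=(x,y_s,z_{ss})$ and $b=(y(0),z(0),z_s(0))$. The boundary conditions involve only $(\Pi_1f,b)$, and they cut out a subspace of dimension $\dim\operatorname{ran}\Pi_1$. Choose an isomorphism $\iota$ of $\operatorname{ran}\Pi_1$ onto this subspace, and let $\mathcal Tf$ have parameters $((I-\Pi_1)f,0)+\iota\Pi_1f$.

For $P=P^*$ put
$$\mathcal L_\gamma(P)=-\mathcal A^*P\mathcal T-\mathcal T^*P\mathcal A-2\gamma\mathcal T^*P\mathcal T.$$
Its quadratic form at $f$ is $-2\langle Pu,(A+\gamma)u\rangle$, where $u=\mathcal Tf$.

Suppose that $A$, with domain $X$, generates a $C_0$-semigroup on $L_2$. Define five rates, with $\sup\emptyset=-\infty$.

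- $\gamma_*=-\lim_{t\to\infty} t^{-1}\log\|e^{tA}\|$ is the true decay rate.
- $\gamma_p=-\sup\{\operatorname{Re}\lambda:\lambda\text{ is an eigenvalue of }A\}$.
- $\gamma_{\rm sos}$ is the supremum of the $\gamma$ for which $P-\varepsilon\in\Omega$ and $\mathcal L_\gamma(P)\in\Omega$ for some $P$ and $\varepsilon>0$.
- $\gamma_{\rm op}$ is the supremum of the $\gamma$ for which $\mathcal L_\gamma(P)\ge0$ for some coercive $P$ equal to an $L_\infty$ multiplier plus a compact operator. This covers the operator inequality of [1, §8].
- $\gamma_e$ is the supremum of the $\gamma$ for which $\mathcal L_\gamma(P)+\mathcal T^*F\mathcal T\in\Omega$ for some $F=F^*\in\mathfrak F$ and some $P=P^*\in\mathfrak P$ whose multiplier is positive definite on $[0,1]$.

The usual Lyapunov argument gives $\gamma_{\rm sos}\le\gamma_{\rm op}\le\gamma_*\le\gamma_p$.

**Theorem 1.** If $Q=Q^*\in\mathfrak P$ is coercive, then $Q\in\Omega$.

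The test of [1] asks for $P-\varepsilon\in\Omega_d$ and $\mathcal L_0(P)-\delta\mathcal T^*\mathcal T\in\Omega_d$, with $\varepsilon,\delta>0$. It succeeds at some degree exactly when $\gamma_{\rm sos}>0$. To see this, apply Theorem 1 to $\pm(\delta-2\gamma P)$ with $\gamma$, respectively $\delta$, small.

**Theorem 2.** For every system (1) that generates a $C_0$-semigroup,
$$\gamma_{\rm sos}=\min(\gamma_*,\gamma_e)=\min(\gamma_p,\gamma_e).$$

### 2.2 Hyperbolic–parabolic systems

The class $\mathcal C$ consists of the systems (1) with
$$Au=(0,\ -\Lambda y_s,\ Dz_{ss}+Ey_s)+Bz_s+A_0u \tag{2}$$
that satisfy (H1)–(H3) below. The matrix polynomials $E,B,A_0$ are arbitrary, and any of $x,y,z$ may be absent.

**(H1)** $\Lambda=\operatorname{diag}(c_1I,\dots,c_rI)$, where the $c_j$ are distinct polynomials without zeros in $[0,1]$. Their graphs may cross. All eigenvalues of $D(s)$ have positive real part.

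The inflow end of the block $y_j$ is $0$ if $c_j>0$ and $1$ otherwise. Write $y_{\rm in},y_{\rm out}$ for the inflow and outflow values. Put $z_\partial=(z(0),z(1))$ and $\partial_nz=(-z_s(0),z_s(1))$.

**(H2)** The boundary conditions are
$$y_{\rm in}=Ky_{\rm out}+Lz_\partial,\qquad z_\partial\in U,\qquad \partial_nz-R_1z_\partial-R_2y_{\rm out}\in W.$$
The matrices are arbitrary, and the subspaces $U,W$ satisfy $\dim U+\dim W=2n_2$.

**(H3)** There are $S_0,S_1\succ0$ with $S_iD(i)+D(i)^TS_i\succ0$ and $U\perp\operatorname{diag}(S_0D(0),S_1D(1))W$.

Condition (H3) follows from (H1) in each of these cases:

- each end carries Dirichlet conditions for all of $z$, or Neumann/Robin conditions for all of $z$;
- $D$ is diagonal and these conditions are chosen component by component;
- the conditions are periodic and $D(0)=D(1)$.

Put $h=(x,y)$, with blocks $h_0=x$ and $h_j=y_j$. Put $c_0=0$ and $\bar\Lambda=\operatorname{diag}(0,\Lambda)$. Let $A_{hh}$ and $B_h$ be the corresponding blocks of $A_0$ and $B$, and set
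$$\tilde A=A_{hh}-B_hD^{-1}[\,0\ \ E\,],\qquad \tau_j=\int_0^1\frac{ds}{|c_j|}.$$
For $j\ge1$, let $\Phi_j$ be the transfer matrix of $c_ja'=\tilde A_{jj}a$ from the inflow end to the outflow end. Put $\Phi(\lambda)=\operatorname{diag}(e^{-\lambda\tau_j}\Phi_j)$, and define
$$\gamma_0=-\max_s\max\operatorname{Re}\operatorname{spec}\tilde A_{00}(s),$$
$$\gamma_H=\sup\{\gamma:\ (\Phi(-\gamma)K)^T\Delta\,\Phi(-\gamma)K\prec\Delta\ \text{ for some }\Delta=\operatorname{diag}(\Delta_1,\dots,\Delta_r)\succ0\}.$$
These equal $+\infty$ if $x$, respectively $y$, is absent. The inequality defining $\gamma_H$ is a block version of the condition in [9].

**Theorem 3.** Every system in $\mathcal C$ generates a $C_0$-semigroup, and
$$\gamma_{\rm sos}=\gamma_{\rm op}=\min(\gamma_*,\gamma_H)=\min(\gamma_p,\gamma_0,\gamma_H).$$

**Corollary.** In each of the following cases $\gamma_{\rm sos}=\gamma_*$, so the test of [1] is necessary and sufficient for exponential stability:

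1. $n_1=0$;
2. $r=1$, or $r=2$ and $K$ has zero diagonal blocks;
3. $n_1=r\le5$ and the $\tau_j$ are rationally independent.

Cases 1 and 2 include the six families of examples in [1, §10].

### 2.3 A complete hierarchy

Fix $\ell>0$ and a polynomial $A^\sharp=\operatorname{diag}(A_1^\sharp,\dots,A_r^\sharp)$. Define $\Phi^\sharp(\lambda)$ like $\Phi(\lambda)$, with $A_j^\sharp$ in place of $\tilde A_{jj}$. Below, $\theta$ ranges over the set of nonnegative integer combinations of the $\tau_j$. For large $\operatorname{Re}\lambda$, expand
$$(I-K\Phi^\sharp(\lambda))^{-1}=\sum_\theta\nu_\theta e^{-\lambda\theta},\qquad \nu_0=I.$$
Let $\nu^\ell(\lambda)$ be the part with $\theta\le\ell$, and define
$$\rho(\lambda)=I-\nu^\ell(\lambda)(I-K\Phi^\sharp(\lambda))=\sum_{\ell<\theta\le\ell+\max\tau_j}\rho_\theta e^{-\lambda\theta}. \tag{3}$$

The **lift** keeps equation (2) and the boundary conditions for $z$. It adds $\mathbb R^{n_1}$-valued states satisfying
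$$v_t=-\Lambda v_s+A^\sharp v,\qquad \partial_tw_\theta=-\theta^{-1}\partial_sw_\theta\quad(0<\theta\le\ell+\max\tau_j).$$
Put
$$f=K(y-v)_{\rm out}+Lz_\partial,\qquad p=f+\sum_{0<\theta\le\ell}\nu_\theta w_\theta(1)+\sum_{\theta>\ell}\rho_\theta w_\theta(1).$$
The inflow conditions of the lift are
$$y_{\rm in}=v_{\rm in}=p,\qquad w_\theta(0)=f\ \ (\theta\le\ell),\qquad w_\theta(0)=p\ \ (\theta>\ell).$$
The lift again belongs to $\mathcal C$, so the same SDPs apply to it. If $n_1=0$, the lift is the system itself.

**Theorem 4.** For every system in $\mathcal C$,
$$\sup_{\ell,A^\sharp}\gamma_{\rm sos}(\text{lift})=\gamma_*.$$
In particular, the system is exponentially stable if and only if the SDP test succeeds for some lift at some degree. It suffices to take $\ell\in\mathbb N$ and to let $A^\sharp$ run through any polynomial sequence converging uniformly to $\operatorname{diag}(\tilde A_{jj})_{j\ge1}$.

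## 3. Proof of Theorem 1

We use two facts.

**(a)** A matrix polynomial that is positive definite on $[0,1]$ lies in $\Omega$. This is the matrix Positivstellensatz [12] for the constraint $s(1-s)\ge0$.

**(b)** If $F=F^*\in\mathfrak F$ and $c+F\ge0$, then $c+F\in\Omega$. Indeed, its square root lies in $\sqrt c+\mathfrak F$.

For square $Z\in\mathfrak P$, define
$$[Z]=\inf\{c>0:c^2-Z^*Z\in\Omega\}\ \ge\ \|Z\|.$$
This is a standard device for quadratic modules [13]. It is submultiplicative and subadditive, by the identities
$$a^2b^2-(YZ)^*YZ=Z^*(a^2-Y^*Y)Z+a^2(b^2-Z^*Z),$$
$$(1+t)Y^*Y+(1+t^{-1})Z^*Z-(Y+Z)^*(Y+Z)=t^{-1}(tY-Z)^*(tY-Z),$$
with $t=b/a$. By (a) and (b), $[Z]=\|Z\|$ for multipliers and for $Z\in\mathfrak F$.

**Step 1: $[V(I-\Pi_N)]\to0$.** Integration by parts gives
$$4(1-s)^2-V^*V=(V-2(1-s))^*(V-2(1-s)),$$
so $[V]\le2$. Expanding the kernel $(s-\theta)^{k-1}/(k-1)!$ of $V^k$ gives $[V^k]\le2^k/(k-1)!$.

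Given $\varepsilon>0$, choose an even $k$ with $[V^k]^2<\varepsilon^k$. The polynomial $\varepsilon+\varepsilon^{1-k}t^k-t$ is nonnegative on $\mathbb R$, hence a sum of squares. Substitute $t=V^*V$ and add $\varepsilon^{1-k}(\varepsilon^k-V^{*k}V^k)\in\Omega$. This gives
$$2\varepsilon-V^*V+F\in\Omega,\qquad F=\varepsilon^{1-k}\big((V^*V)^k-V^{*k}V^k\big).$$
Since $V+V^*=\Pi_0$, we have $F\in\mathfrak F$. For large $N$, conjugation by $I-\Pi_N$ removes $F$. Adding $2\varepsilon\Pi_N$ then gives $[V(I-\Pi_N)]^2\le2\varepsilon$.

**Step 2: reduction to finite rank.** Let $Q\ge5\varepsilon$ have multiplier $M$. Modulo $\mathfrak F$, the operator $Q-M$ is a finite sum of terms $aVb$ with polynomial multipliers $a,b$. Step 1 therefore gives
$$Q=M+F+\tfrac12(Z+Z^*),\qquad F=F^*\in\mathfrak F,\quad [Z]<\varepsilon.$$
Here
$$\varepsilon+\tfrac12(Z+Z^*)=\tfrac1{2\varepsilon}\big((\varepsilon+Z)^*(\varepsilon+Z)+\varepsilon^2-Z^*Z\big)\in\Omega.$$
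It remains to treat $M_1+F$, where $M_1=M-\varepsilon$.

**Step 3.** We have $M_1+F\ge3\varepsilon$. Testing on weakly null oscillations $\varphi e^{iks}$ gives $M_1(s)\succeq3\varepsilon$. By Weierstrass approximation, there is a square matrix polynomial $Y$ with $M_1-2\varepsilon\prec Y^TY\prec M_1-\varepsilon$ on $[0,1]$. Then $Y^TY+F\ge0$.

Hence $F_N=\Pi_NY^{-T}FY^{-1}\Pi_N$ satisfies $I+F_N\ge0$. Also, $F'_N=Y^TF_NY-F\in\mathfrak F$ tends to zero in norm. For large $N$, (a) and (b) show that each term of
$$M_1+F=(M_1-\varepsilon-Y^TY)+Y^T(I+F_N)Y+(\varepsilon-F_N')$$
lies in $\Omega$. ∎

## 4. Proof of Theorem 2

**Lemma 5.** Let $A$ generate a $C_0$-semigroup.

(i) If $\lambda$ is in the resolvent set of $A$, the multiplier of $\lambda\mathcal T-\mathcal A$ is invertible on $[0,1]$.

(ii) The polynomials in $\operatorname{dom}A^*$ form a core for $A^*$, and $A^*$ maps them to polynomials.

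*Proof.* (i) The operator $(\lambda-A)\mathcal T$ is invertible. Its multiplier is therefore a Fredholm operator, and so is pointwise invertible.

(ii) Take a real such $\lambda$, and let $(\lambda-A^*)\psi=g$ with $g$ smooth. Then $(\lambda\mathcal T-\mathcal A)^*\psi=\mathcal T^*g$. The multiplier is invertible and the integral part maps $H^k$ into $H^{k+1}$, so $\psi\in C^\infty[0,1]$. Smooth $g$ are dense in $L_2$, so the smooth elements of $\operatorname{dom}A^*$ form a core.

On these elements, and on $H_0^2\subset\operatorname{dom}A^*$, the operator $A^*$ is the formal adjoint. Approximate $\psi$ in $C^2$ by polynomials with the same endpoint values and endpoint derivatives. The differences lie in $H_0^2$ and tend to zero in the graph norm. ∎

Clearly $\gamma_{\rm sos}\le\min(\gamma_*,\gamma_e)\le\min(\gamma_p,\gamma_e)$. Fix $\gamma<\min(\gamma_p,\gamma_e)$. Choose $\beta>\gamma$ and $P,F$ as in the definition of $\gamma_e$ at rate $\beta$. Let $M\succeq m>0$ be the multiplier of $P$.

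**Step 1: $\gamma_*>\gamma$.** Integration along solutions, and density of $X$, give
$$e^{2\beta t}\langle e^{tA}u,Pe^{tA}u\rangle\le\langle u,Pu\rangle+\int_0^te^{2\beta t'}\langle e^{t'A}u,Fe^{t'A}u\rangle\,dt'\qquad(u\in L_2).$$
Apply this to any weakly null sequence of unit vectors $u_k$. The integral and the contribution of $P-M$ tend to zero. Thus
$$\limsup_k\|e^{tA}u_k\|^2\le m^{-1}\|P\|e^{-2\beta t},$$
so the essential growth bound is at most $-\beta$.

By [14, Cor. IV.2.11], the growth bound is the maximum of the essential growth bound and the spectral bound, and all spectrum to the right of the former consists of eigenvalues. Hence $\gamma_*\ge\min(\beta,\gamma_p)>\gamma$.

**Step 2: a margin.** For large $N$, the operator $P-\Pi_N(P-M)\Pi_N$ is coercive. Also $\mathcal L_\gamma(P)=\mathcal L_\beta(P)+2(\beta-\gamma)\mathcal T^*P\mathcal T$. Theorem 1 and (b) now give $\delta,c>0$ and $N$ such that
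$$\mathcal L_\gamma(P)+\mathcal T^*(c\Pi_N-2\delta)\mathcal T\in\Omega. \tag{4}$$

**Step 3: removing the finite-rank term.** Put $A_\gamma=A+\gamma$. For $\phi\in\operatorname{dom}A^*$ and $\psi(t)=e^{tA_\gamma^*}\phi$, Step 1 gives the norm-convergent integral
$$\phi\otimes\phi=-\int_0^\infty(A_\gamma^*\psi\otimes\psi+\psi\otimes A_\gamma^*\psi)\,dt.$$
Approximate $c\Pi_N$ in norm by a finite sum of such operators $\phi\otimes\phi$. Replace the integrals by finite Riemann sums. Then use Lemma 5 to replace each sampled vector by a polynomial that is close in the graph norm.

We obtain polynomials $\psi_i\in\operatorname{dom}A^*$ such that $R=\sum_i\psi_i\otimes\psi_i\in\mathfrak F$ satisfies
$$\mathcal L_\gamma(R)=\mathcal T^*(c\Pi_N+F')\mathcal T,\qquad F'=F'^*\in\mathfrak F,\quad\|F'\|<\delta.$$
Add $\mathcal T^*(\delta+F')\mathcal T\in\Omega$ to (4). The result is
$$\mathcal L_\gamma(P+R)-\delta\mathcal T^*\mathcal T\in\Omega.$$

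**Step 4: coercivity.** Integrating along solutions gives
$$\langle u,(P+R)u\rangle\ge\delta\int_0^\infty\|e^{tA_\gamma}u\|^2dt>0\qquad(u\ne0).$$
So $P+R$ is positive, injective and Fredholm, and therefore coercive. By Theorem 1, $P+R-\varepsilon\in\Omega$ for small $\varepsilon$. Thus $\gamma\le\gamma_{\rm sos}$. ∎

## 5. Proof of Theorem 3

### 5.1 An energy identity

Let $\mathcal V=L_2^{n_0+n_1}\times(H^1)^{n_2}\times\mathbb R^{n_1}$, with elements $\xi=(u,\eta)=(h,z,\eta)$. For $u\in X$, put $Ju=(u,y_{\rm out})$. Call a quadratic form on $\mathcal V$ *negligible* if it is weakly sequentially continuous and vanishes when $u=0$. Write $\simeq$ for equality up to negligible forms.

Take smooth matrix functions $\Gamma,G$, and smooth symmetric $M=\operatorname{diag}(M_0,\dots,M_r)$ and $S$. Require $S(i)=\kappa S_i$ for $i=0,1$ and some $\kappa>0$. Define $P=P^*$ by
$$\langle u,Pu\rangle=\langle h,Mh\rangle+2\langle h,\Gamma Vh\rangle+\langle\zeta,S\zeta\rangle,\qquad \zeta=z+V(I-\Pi_0)Gy. \tag{5}$$
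Its multiplier is $\operatorname{diag}(M,S)$. The $\Gamma$ term uses the commutator relation familiar from backstepping [15]. The variable $\zeta$ plays the role of the Shizuta–Kawashima compensator [16].

Let $\Delta_{\rm in}$ and $\Delta_{\rm out}$ be $\operatorname{diag}(|c_j|M_j)_{j\ge1}$, evaluated at the inflow and outflow ends respectively.

**Lemma 6.** For $u\in X$ we have $-2\langle Pu,(A+\gamma)u\rangle=q(Ju)$, where $q$ is a bounded form on $\mathcal V$ with
$$q\simeq\eta^T(\Delta_{\rm out}-K^T\Delta_{\rm in}K)\eta+\int_0^1\Theta\,ds,$$
$$\Theta=-h^T\big((\bar\Lambda M)'+2\gamma M+2(\bar\Lambda\Gamma-\Gamma\bar\Lambda)\big)h-2h^TM(A_{hh}h+B_hz_s)+2(z_s+Gy)^TS(Dz_s+Ey).$$
Suppose moreover that
$$\Delta_{\rm out}\succ K^T\Delta_{\rm in}K,\quad\text{and }\Theta\text{ is positive definite in }(h,z_s)\text{ for each }s\in[0,1]. \tag{6}$$
Then $q_N=q+N\|\Pi_Nu\|^2$ is coercive on $\mathcal V$ for large $N$. If in addition $M,\Gamma,G,S$ are polynomial, then $\mathcal L_\gamma(P)+N\mathcal T^*\Pi_N\mathcal T\in\Omega$.

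*Proof.* Differentiate the three terms of (5) in the direction $\dot u=Au$. In all boundary terms substitute $y_{\rm out}=\eta$ and $y_{\rm in}=K\eta+Lz_\partial$.

For the first term, integration by parts gives
$$2\langle Mh,\dot h\rangle\simeq\eta^T(K^T\Delta_{\rm in}K-\Delta_{\rm out})\eta+\langle h,(\bar\Lambda M)'h\rangle+2\langle Mh,A_{hh}h+B_hz_s\rangle.$$

For the second term, $V\dot h+\bar\Lambda h$ is a compact linear function of $\xi$, so $\langle h,\Gamma V\dot h\rangle\simeq-\langle h,\Gamma\bar\Lambda h\rangle$. Integration by parts gives $\langle\dot h,\Gamma Vh\rangle\simeq\langle h,\bar\Lambda\Gamma h\rangle$.

For the third term, $\zeta_\partial=z_\partial$ and $\zeta_s=z_s+Gy-\Pi_0Gy$. The function $\zeta\in L_2$ depends compactly on $(h,z)$. After integrating by parts inside $V(I-\Pi_0)G\dot y$, the difference $\dot\zeta-(Dz_s+Ey)_s\in L_2$ is a bounded function of $\xi$. Hence
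$$\langle S\zeta,\dot\zeta\rangle\simeq\big[z^TS(Dz_s+Ey)\big]_0^1-\langle S(z_s+Gy),Dz_s+Ey\rangle.$$
By (H2) and (H3), we may replace $\partial_nz$ by $R_1z_\partial+R_2\eta$ in the boundary term. That term is then negligible. This proves the identity.

Assume (6). Since $\|z\|^2$ is negligible, $q$ is a coercive form plus a negligible form. If no $q_N$ were coercive, there would be unit vectors $\xi_N$ with $q_N(\xi_N)\le1/N$. Then $\Pi_Nu_N\to0$, so every weak limit point has $u=0$. The negligible part of $q(\xi_N)$ therefore tends to zero, which is a contradiction. The forms $q_N$ increase with $N$, so all large $N$ work.

Finally, suppose the data are polynomial. Embed $\mathcal V$ in an $L_2$ space by $\xi\mapsto(h,z_s,z(0),\eta)$, regarding the last two entries as constant functions. The orthogonal projection $\Pi_{\mathcal V}$ onto the image lies in $\mathfrak P$, and so does $J\mathcal T$. Every term of $q_N$ is built from polynomial multipliers, $V$, and the projections $\Pi_k$. So $q_N$ is represented by a self-adjoint $Q=\Pi_{\mathcal V}Q\Pi_{\mathcal V}\in\mathfrak P$.

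Theorem 1 applies to $Q+I-\Pi_{\mathcal V}$, and
$$\mathcal L_\gamma(P)+N\mathcal T^*\Pi_N\mathcal T=(J\mathcal T)^*(Q+I-\Pi_{\mathcal V})(J\mathcal T)\in\Omega.\qquad∎$$

### 5.2 Generation

There is a smooth $S\succ0$ with $S(i)=S_i$ and $SD+D^TS\succ0$. To construct it, solve the Lyapunov equation whose right side interpolates linearly between the two matrices $S_iD(i)+D(i)^TS_i$.

Choose $M\succ0$ with $\Delta_{\rm out}\succ K^T\Delta_{\rm in}K$, and take $\Gamma=0$, $G=0$. Then (6) holds for very negative $\gamma$. With $P_0=\operatorname{diag}(M,S)$, Lemma 6 gives constants $C,c>0$ with
$$2\langle P_0u,Au\rangle\le C\|u\|^2-c\|Ju\|_{\mathcal V}^2\qquad(u\in X). \tag{7}$$

The multiplier of $\lambda\mathcal T-\mathcal A$ is block triangular, with diagonal blocks $\lambda-\tilde A_{00}$, $\Lambda$ and $-D$. For large $\lambda$, this operator is therefore Fredholm of index zero. It is injective by (7), hence surjective. The Lumer–Phillips theorem, in the inner product defined by $P_0$, shows that $A$ generates a $C_0$-semigroup. Lemma 5(i) also gives
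$$\gamma_*\le\gamma_0. \tag{8}$$

### 5.3 The bound $\gamma_e\ge\min(\gamma_0,\gamma_H)$

Fix $\gamma<\min(\gamma_0,\gamma_H)$. Choose $\beta>\gamma$ and $\Delta$ as in the definition of $\gamma_H$ at rate $\beta$. Let $M_0(s)\succ0$ solve
$$M_0(\tilde A_{00}+\gamma)+(\tilde A_{00}+\gamma)^TM_0=-I.$$
For a smooth scalar $\chi\ge0$ with $\int\chi\le1$, and $j\ge1$, solve
$$(c_jM_j)'+M_j\tilde A_{jj}+\tilde A_{jj}^TM_j+(2\beta+\chi)M_j=0,\qquad \Delta_{\rm out}=\Delta.$$
If $c_ja'=\tilde A_{jj}a$, then $m=c_ja^TM_ja$ satisfies $m'=-(2\beta+\chi)m/c_j$. So $M$ has positive upper and lower bounds independent of $\chi$, and
$$(\Delta_{\rm in})_j=e^{2\beta\tau_j+\int\chi/|c_j|}\,\Phi_j^T\Delta_j\Phi_j.$$
The first condition in (6) therefore holds when $\int\chi$ is small.

Put $O_{ij}=2M_i\tilde A_{ij}$ for $i\ne j$, and $O_{ii}=0$. Choose $\kappa_0$, independent of $\chi$, such that
$$\Big|\sum_{i,j\ge1}y_i^TO_{ij}y_j\Big|\le\kappa_0\sum_{j\ge1}y_j^TM_jy_j.$$
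Distinct speeds agree at only finitely many points. Take a smooth $0\le\varphi\le1$, equal to $1$ near these points and with sufficiently small integral. Set $\chi=\kappa_0\varphi$. Define a smooth $\Gamma$ by $\Gamma_{ii}=0$ and, for $i\neq j$,
$$2(c_i-c_j)\Gamma_{ij}=\begin{cases}-(1-\varphi)O_{ij},&i,j\ge1,\\-O_{ij},&i=0\text{ or }j=0.\end{cases}$$
Take $G=D^{-1}E$ and write $b=z_s+Gy$. Then
$$\Theta\ge|x|^2+2(\beta-\gamma)\sum_{j\ge1}y_j^TM_jy_j-2h^TMB_hb+2b^TSDb.$$
This is positive definite if $S$ is a large multiple of the function in §5.2. So (6) holds.

Condition (6) persists when $M,\Gamma,G,S$ are replaced by polynomials close in $C^1$, keeping $S(0)$ and $S(1)$ fixed. Lemma 6 now gives $\gamma\le\gamma_e$.

### 5.4 The bound $\gamma_{\rm op}\le\gamma_H$

Let $P$ be coercive and equal to an $L_\infty$ multiplier $M$ plus a compact operator. Suppose that $\operatorname{Re}\langle Pu,(A+\gamma)u\rangle\le0$ on $X$. As before, $M\succeq\varepsilon>0$ almost everywhere. Each test sequence below is weakly null after normalization, so the compact part of $P$ disappears in the limit.

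**Block structure.** Test with $(h,z)=\varphi e^{iks}(a,b)$, where $\varphi\in C_c^\infty(0,1)$ is real and $a,b$ are constant vectors. Divide by $k^2$ and let $k\to\infty$:
$$\operatorname{Re}\int\varphi^2(a^*M_{hz}Db+b^*M_{zz}Db)\ge0.$$
Since $a$ is arbitrary, $M_{hz}=0$.

Next take $b=0$, divide by $|k|$, and let $k\to\pm\infty$. This gives $\operatorname{Im}\int\varphi^2a^*M_{hh}\bar\Lambda a=0$. Thus $M_{hh}$ commutes with $\bar\Lambda$, and $M_{hh}=\operatorname{diag}(M_0,\dots,M_r)$ almost everywhere.

**Interior inequality.** Let $\phi_j$ be the primitive of $1/c_j$ that vanishes at the inflow end. It equals $\tau_j$ at the outflow end. Let $E_j$ be the $j$th block column of $E$. For real vector-valued $a\in C_c^\infty(0,1)$, take
$$y_j=ae^{-i\omega\phi_j},\qquad z=-i\omega^{-1}c_jD^{-1}E_jy_j,$$
with all other components zero.

Then $z_s=-D^{-1}E_jy_j+O(1/\omega)$, and $(A+\gamma-i\omega)u$ is bounded as $\omega\to\infty$. Subtracting $i\omega$ does not change $\operatorname{Re}\langle Pu,(A+\gamma)u\rangle$. In the limit,
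$$\int a^TM_j\big(-c_ja'+(\tilde A_{jj}+\gamma)a\big)\le0.$$
Put $a=\varphi\alpha$, where $c_j\alpha'=(\tilde A_{jj}+\gamma)\alpha$. Then $m=c_j\alpha^TM_j\alpha$ satisfies $\int m\,(\varphi^2)'\ge0$. Letting $\varphi$ approximate indicators of intervals shows that $m$ is nonincreasing outside a null set. By polarization, $M_j$ has essential limits at both ends, and
$$\Delta_{\rm in}\succeq\Phi(-\gamma)^T\Delta_{\rm out}\Phi(-\gamma).$$

**Boundary inequality.** Given $\eta$, prescribe $y_{\rm out}=\eta$, $y_{\rm in}=K\eta$, $z_\partial=0$ and $\partial_nz=R_2\eta$. With a cutoff $\varphi$ equal to $1$ near $0$, set $x=0$ and
$$y=\sum_{i=0,1}\varphi(|s-i|/\epsilon)\,y(i),\qquad z=\sum_{i=0,1}(s-i)\,\varphi(|s-i|/\epsilon)\,z_s(i).$$
Then $u\in X$, $\epsilon^{-1/2}u\rightharpoonup0$, $\|z\|=O(\epsilon^{3/2})$ and $\|Au\|=O(\epsilon^{-1/2})$. Only the transport term survives as $\epsilon\to0$. It gives $K^T\Delta_{\rm in}K\preceq\Delta_{\rm out}$.

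The two inequalities give the non-strict form of the condition defining $\gamma_H$, with $\Delta=\Delta_{\rm out}$. It becomes strict at every smaller rate, so $\gamma\le\gamma_H$.

**Conclusion.** Theorem 2, §5.3, §5.4 and (8) give
$$\min(\gamma_p,\gamma_0,\gamma_H)\le\gamma_{\rm sos}\le\gamma_{\rm op}\le\min(\gamma_*,\gamma_H)\le\min(\gamma_p,\gamma_0,\gamma_H).\qquad∎$$

## 6. Proofs of the Corollary and Theorem 4

**Lemma 7.** If $\beta<\gamma_*$, then $(I-\Phi(\lambda)K)^{-1}$ and $(I-K\Phi(\lambda))^{-1}$ exist and are bounded on $\operatorname{Re}\lambda\ge-\beta$.

*Proof.* The claim is clear for large $\operatorname{Re}\lambda$. So let $\lambda=\sigma+i\omega$, with $\sigma$ in a fixed interval $[-\beta,\sigma_1]$. By Dirichlet's approximation theorem, there are $\omega_k\to\infty$ with $e^{i\omega_k\tau_j}\to e^{i\omega\tau_j}$ for all $j$. Given $g=(g_j)\in L_2$, solve
$$(\sigma+i\omega_k-A)u^k=\big(0,(e^{-i\omega_k\phi_j}g_j)_j,0\big).$$
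The resolvent of $A$ is bounded on $\operatorname{Re}\lambda\ge-\beta$. Together with (7), this gives $\|Ju^k\|_{\mathcal V}\le C\|g\|$, with $C$ independent of $\lambda$ and $k$.

Consequently, the expressions
$$i\omega_kh_l^k+c_l\partial_sh_l^k,\qquad i\omega_kz^k-(Dz_s^k+Ey^k)_s \tag{9}$$
are bounded in $L_2$. So $z^k\to0$ in $H^{-1}$. Since $z^k$ is bounded in $H^1$, it tends to zero uniformly.

Fix $j\ge1$ and put $e_k=e^{i\omega_k\phi_j}$. Multiply (9) by $\varphi e_k/(i\omega_k)$, with $\varphi\in C_c^\infty(0,1)$, and integrate by parts. This gives
$$(1-c_l/c_j)e_kh_l^k\rightharpoonup0,\qquad e_k(Dz_s^k+Ey^k)\rightharpoonup0.$$
In particular, $e_kh_l^k\rightharpoonup0$ for $l\ne j$.

The functions $e_ky_j^k$ are bounded in $H^1$. Along a subsequence, they converge weakly in $H^1$ to solutions of
$$c_ja_j'=(\tilde A_{jj}-\sigma)a_j+g_j.$$
The limit $\eta=\lim y^k_{\rm out}$ satisfies $|\eta|\le C\|g\|$, $a_{\rm in}=K\eta$ and $(a_{\rm out})_j=e^{i\omega\tau_j}\eta_j$. Variation of constants gives
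$$(I-\Phi(\lambda)K)\eta=(e^{-i\omega\tau_j}b_j)_j,$$
where $b$ is the outflow value of the solution with source $g$ and zero inflow.

Every $b$ is obtained from some $g$ with $\|g\|\le C'|b|$, uniformly in $\sigma$. This proves the first claim. The second follows from $(I-K\Phi)^{-1}=I+K(I-\Phi K)^{-1}\Phi$. ∎

**Proof of the Corollary.** We must show $\gamma_H\ge\gamma_*$. Case 1 is immediate. Let $\beta<\gamma_*$ and $Y=\Phi(-\beta)K$.

In case 2, the eigenvalues of $\Phi(\lambda)K$ are those of $Y$ multiplied by $e^{-(\lambda+\beta)\bar\tau}$, where $\bar\tau$ is the mean of the $\tau_j$. By Lemma 7, $Y$ has spectral radius less than $1$. The matrix $\Delta=\sum_{k\ge0}(Y^k)^TY^k$ is block diagonal and satisfies $Y^T\Delta Y\prec\Delta$.

In case 3, Lemma 7 and Kronecker's theorem show that $I-Z\Phi(\sigma)K$ is invertible for every diagonal unitary $Z$ and every real $\sigma\ge-\beta$. So $Z\Phi(\sigma)K$ never has an eigenvalue of modulus $1$. By continuity from $\sigma=+\infty$, every $ZY$ has spectral radius less than $1$. For real matrices of size at most $5$, the maximum of these radii equals the infimum of $\|\Delta^{1/2}Y\Delta^{-1/2}\|$ over diagonal $\Delta\succ0$ [9]. Hence $\gamma_H\ge\beta$. ∎

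**Proof of Theorem 4.**

*Soundness.* Fix any lift. Let $u(t)$ solve the original system with $u(0)\in\operatorname{dom}A^2$, so that $y_{\rm in}(t)$ is $C^1$. Put $t_0=\ell+\max\tau_j$.

For $t\ge\max\tau_j$, define $v$ along characteristics from $v_{\rm in}=y_{\rm in}$. The original boundary condition gives
$$f(t)=y_{\rm in}(t)-K\big(\Phi_j^\sharp\,y_{{\rm in},j}(t-\tau_j)\big)_j.$$
For $t\ge t_0$, put $w_\theta(t,s)=f(t-\theta s)$ if $\theta\le\ell$, and $w_\theta(t,s)=y_{\rm in}(t-\theta s)$ otherwise. Identity (3) says precisely that $p=y_{\rm in}$.

So $(u,v,w)$ is a classical solution of the lift for $t\ge t_0$. Integrating (7) gives $\|y_{\rm in}\|_{L_2(0,t_0)}\le C\|u(0)\|$. Hence the lifted state at time $t_0$ has norm at most $C'\|u(0)\|$. By density of $\operatorname{dom}A^2$,
$$\gamma_*\ge\gamma_*(\text{lift})\ge\gamma_{\rm sos}(\text{lift}).$$

*Completeness.* Fix $\gamma<\beta<\gamma_*$. We find a lift for which $\gamma_0$, $\gamma_H$ and $\gamma_p$ are all at least $\gamma$. Lifting does not change $\gamma_0$, which exceeds $\gamma$ by (8).

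First compute the matrices of the lift with the possibly non-polynomial choice $A_j^\sharp=\tilde A_{jj}$. For large $\sigma$,
$$\nu_\theta=\lim_{R\to\infty}\frac1{2R}\int_{-R}^R\big(I-K\Phi(\sigma+i\omega)\big)^{-1}e^{(\sigma+i\omega)\theta}\,d\omega.$$
By Lemma 7 and Cauchy's theorem, we may move $\sigma$ to $-\beta$. Hence $\|\nu_\theta\|\le Ce^{-\beta\theta}$. The number of $\theta\le t$ grows polynomially in $t$, so $\sum_\theta e^{\gamma\theta}\|\nu_\theta\|<\infty$.

Since $\rho=\big(\sum_{\theta>\ell}\nu_\theta e^{-\lambda\theta}\big)(I-K\Phi)$, we can fix a large integer $\ell$ with
$$\sum_\theta e^{\gamma\theta}\|\rho_\theta\|<1. \tag{10}$$

Consider the matrix that plays the role of $\Phi(-\gamma)K$ for the lift. Use the four groups of outflow coordinates
$$d=y-v,\qquad (w_\theta)_{\theta\le\ell},\qquad (w_\theta)_{\theta>\ell},\qquad v.$$
The matrix sends these to
$$0,\qquad (e^{\gamma\theta}Kd)_{\theta\le\ell},\qquad (e^{\gamma\theta}p)_{\theta>\ell},\qquad \Phi(-\gamma)p,$$
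where $p=Kd+\sum\nu_\theta w_\theta+\sum\rho_\theta w_\theta$. It is block lower triangular, and only its third diagonal block can be nonzero.

Choose $b_\theta>\|\rho_\theta\|$ with $\sum b_\theta e^{\gamma\theta}<1$. By Cauchy–Schwarz, the third diagonal block is a strict contraction for the squared norm $\sum b_\theta e^{-\gamma\theta}|w_\theta|^2$. For small $\epsilon$, the whole matrix is therefore a strict contraction for the squared norm
$$|y-v|^2+\epsilon\sum_{\theta\le\ell}|w_\theta|^2+\epsilon^2\sum_{\theta>\ell}b_\theta e^{-\gamma\theta}|w_\theta|^2+\epsilon^3|v|^2.$$
This form couples only components with identical speeds, so it is an admissible $\Delta$.

With $\ell$ fixed, both this strict contraction and (10) persist for every polynomial $A^\sharp$ uniformly close to $\operatorname{diag}(\tilde A_{jj})$. Fix such an $A^\sharp$. Then $\gamma_H(\text{lift})\ge\gamma$.

Finally, let $(u,v,w)$ solve the eigenvalue equation of this lift with $\operatorname{Re}\lambda\ge-\gamma$. Then $v_{\rm out}=\Phi^\sharp(\lambda)p$ and $p=\nu^\ell(\lambda)f+\rho(\lambda)p$. By (3),
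$$\nu^\ell(\lambda)\,\big(p-Ky_{\rm out}-Lz_\partial\big)=0.$$
By (10), $I-\rho(\lambda)$ is invertible, and so is its square factor $\nu^\ell(\lambda)$. Thus $u$ satisfies the original boundary conditions, and $Au=\lambda u$. Since $\gamma<\gamma_*$, we get $u=0$. Then $p$, $v$, $f$ and $w$ vanish in turn.

Hence $\gamma_p(\text{lift})\ge\gamma$. Theorem 3, applied to the lift, gives $\gamma_{\rm sos}(\text{lift})\ge\gamma$. ∎

## 7. Sharpness and scope

**The lift is needed.** Consider
$$y_t+\operatorname{diag}(1,\tfrac12)y_s=0,\qquad y(0)=k\begin{pmatrix}1&-1\\1&-1\end{pmatrix}y(1),\qquad \tfrac12\le k<1.$$
The boundary conditions are admissible in the sense of [1], because $\det(I-K)=1$. Both inflow values equal a function $p$ satisfying $p(t)=k\,p(t-1)-k\,p(t-2)$. The characteristic roots have modulus $\sqrt k$, so $\gamma_*=-\frac12\log k>0$.

For a rank-one matrix $ab^T$, Cauchy–Schwarz gives $\inf\|\Delta^{1/2}ab^T\Delta^{-1/2}\|=\sum_i|a_ib_i|$, the infimum being over diagonal $\Delta\succ0$. So $\gamma_H$ solves $k(e^\gamma+e^{2\gamma})=1$, and $\gamma_H\le0$.

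By Theorem 3, the test of [1] fails at every degree. Its operator inequality fails too, even with arbitrary bounded kernels. By Theorem 4, the lifted test certifies every rate below $\gamma_*$.

**Hypothesis (H3) cannot be dropped from Theorem 3.** Let $D=\operatorname{diag}(1,\frac14)$ and $e=(1,1)^T$. Consider
$$z_t=Dz_{ss}-cz,\qquad z(0)\in\mathbb Re,\quad Dz_s(0)\in\mathbb Re,\quad z(1)=0.$$
In the variables $(z_1(s),z_2(s/2),z_2(1-s/2))$, the diffusion matrix is $I$. At each end the spaces $U$ and $W$ are then complementary, so (H3) holds in these variables. The system therefore generates a semigroup, which is exponentially stable for large $c$.

In the original variables, let $P\in\mathfrak P$ be coercive with multiplier $M$. Test with $z=\psi(s/\epsilon)$, where $\psi\in C_c^\infty[0,\infty)$, $\psi(0)=e$ and $D\psi'(0)=-\alpha e$. Then
$$\epsilon\langle Pz,(A+\gamma)z\rangle\to\alpha\,e^TM(0)e-\int_0^\infty\psi'^TM(0)D\psi'.$$
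We can let $\alpha\to\infty$ with $\|\psi'\|_{L_2}$ bounded, which makes the limit positive. Hence $\gamma_{\rm sos}=-\infty$.

**Scope.** The theorems give no bound on the degree or on $\ell$. The lift uses the exact travel times. Dispersive systems such as the Euler–Bernoulli beam are covered by Theorem 2, but not by Theorems 3 and 4.
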